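\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
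\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\uE}{\underline{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aff}{Aff}

\title[The range of the lifting obstruction]{The range of the lifting obstruction for projective representations of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the lifting obstructions of projective representations of any countable exact group on any unital properly infinite C$^*$-algebra. On $\cO_\infty$ they are exactly the classes that lift to real cohomology, and a similar formula holds for every strongly self-absorbing Kirchberg algebra in the UCT class. On $\cO_{n+1}$ they are governed by the twisted K-homology of the classifying space, which corrects an earlier description for finite groups. We also characterise the lifting obstructions of all countable amenable groups on UHF-algebras of infinite type. Wreath products show that our hypotheses on the group cannot be removed.
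\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a countable group and $\omega$ a circle valued $2$-cocycle. An \emph{$\omega$-representation} on a unital C$^*$-algebra $A$ is a map $u:G\to\cU(A)$ with $u_gu_h=\omega(g,h)u_{gh}$. We write $\Ob(G,A)\subset H^2(G,\bT)$ for the set of classes admitting one. When $A$ has trivial centre, these are the obstructions to lifting homomorphisms $G\to P\cU(A)$ to $\cU(A)$. Gir\'on Pacheco \cite{GP25} raised the following problem, a counterpart of the realisation problem for $G$-kernels (see \cite{IZ23,PT26}).

\begin{question}\label{q}
Given $G$ and $A$, what is $\Ob(G,A)$?
\end{question}

The paper \cite{GP25} finds restrictions coming from K-theory. They show that $\Ob(G,\cZ)=0$ for the Jiang--Su algebra, that $\Ob(G,\cO_{n+1})\subset nH^2(G,\bT)$, and that every class in $\Ob(G,\cO_\infty)$ lifts to $H^2(G,\bR)$. Its main realisation theorems, for UHF-algebras and Cuntz algebras, concern finite groups. Among infinite groups it treats $\bZ^2$ on UHF-algebras, $\bZ^n$ on $\cO_\infty$, and exact groups on algebras containing $\cO_2$ unitally, where there is no restriction.

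We answer Question \ref{q} for all exact groups and all properly infinite algebras. Below, $K_0(G,\omega)$ is the left hand side of the twisted Baum--Connes conjecture, and $\eps$ is the class of a point in it. For a possibly empty set of primes $P$, we write $M_P$ for the UHF-algebra with $K_0(M_P)=\bZ[1/P]$, so that $M_\emptyset=\bC$. The Bockstein map $H^2(G,\bT)\to H^3(G,\bZ)$ is denoted by $\delta$.

\begin{theorem*}[{cf.\ Theorems \ref{thm:general} and \ref{thm:ssa}}]
Let $G$ be a countable exact group and $[\omega]\in H^2(G,\bT)$.
\begin{itemize}
\item If $A$ is unital and properly infinite, then $[\omega]\in\Ob(G,A)$ if and only if some homomorphism $K_0(G,\omega)\to K_0(A)$ sends $\eps$ to $[1_A]$.
\item $[\omega]\in\Ob(G,\cO_\infty\otimes M_P)$ if and only if $\delta[\omega]$ vanishes in $H^3(G,\bZ[1/P])$. In particular, $\Ob(G,\cO_\infty)$ is the image of $H^2(G,\bR)$.
\end{itemize}
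\end{theorem*}

Apart from $\cO_2$, the algebras $\cO_\infty\otimes M_P$ are all the strongly self-absorbing Kirchberg algebras in the UCT class \cite{TWW17}. No assumption is made on the torsion of $G$. For the remaining Cuntz algebras, the answer is not determined by the group $H^2(G,\bT)$.

\begin{theorem*}[{cf.\ Theorem \ref{thm:cuntz} and Corollary \ref{cor:cuntz}}]
Let $G$ be a countable exact group and $1\le n<\infty$. Then $[\omega]\in\Ob(G,\cO_{n+1})$ if and only if, in the K-homology of $BG$ twisted by $\delta[\omega]$, the class of a point has order $n$ modulo $n$. Moreover,
\[
\bigcap_{k\ge1}n^kH^2(G,\bT)\subset\Ob(G,\cO_{n+1})\subset nH^2(G,\bT).
\]
The first inclusion is an equality if $G$ is finite. The second is an equality if $BG$ has a model of dimension at most $4$.
\end{theorem*}

It is asserted in \cite[Theorem 2.12]{GP25} that the \emph{second} inclusion is an equality for finite groups. This fails for $\bZ_4\times\bZ_4$ and $\cO_3$ (Remark \ref{rmk:correction}).

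On the stably finite side we treat all amenable groups.

\begin{theorem*}[{cf.\ Theorem \ref{thm:UHF}}]
Let $G$ be a countable amenable group and $P\neq\emptyset$. Then $[\omega]\in\Ob(G,M_P)$ if and only if $[\omega]$ is inflated from a cocycle $\sigma$ on a quotient $Q$ of $G$ such that $C^*(Q,\sigma)$ has a trace $\tau$ with
\[
\tau(K_0(C^*(Q,\sigma)))\subset\bZ[1/P]\qquad\text{and}\qquad|\tau(u_q)|<1\ \text{ for }q\neq1.
\]
If $G$ has no element of prime order outside $P$, then
\[
\Ob(G,M_P)=H^2(G,\bZ[1/P]/\bZ).
\]
\end{theorem*}

We also identify the classifiable C$^*$-algebras on which, as on $\cZ$, every projective representation of a countable group lifts (Proposition \ref{prop:theta}).

One would like the formulae for $\cO_\infty\otimes M_P$ and $M_P$ to hold for all countable groups. The last section shows that they do not: none of exactness, amenability and the torsion hypothesis can be dropped. The same examples give cocycles that do not arise on the hyperfinite II$_1$ factor $\cR$, for a reason unrelated to the property (T) argument of \cite[Theorem 3.1]{GP25}. We do not treat non-discrete groups, and for non-amenable groups on UHF-algebras we obtain only necessary conditions.

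The idea of constructing projective representations from classification theorems is taken from \cite{GP25}. We combine it with Higson's use of amenable actions on convex sets \cite{HI00}. The main new step is to build a homomorphism on $K_0(G,\omega)$ in the presence of torsion. For real cocycles this could be deduced from the homotopy invariance in \cite{ELPW10}. For the other classes we use a generalised Bernoulli shift, whose K-theory is computed in the spirit of \cite{CEKN22}. The use of L\"uck's trace theorem for UHF-algebras follows Schafhauser's embedding of untwisted group C$^*$-algebras into the universal UHF-algebra \cite[Theorem B]{SC20}.

\section{Preliminaries}

Throughout, $G$ is a countable discrete group, cocycles are normalised, and traces are tracial states. The $\omega$-representations on $A$ correspond to the unital $^*$-homomorphisms from the full twisted group algebra $C^*(G,\omega)$ to $A$. If $G$ is amenable, the canonical trace of $C^*(G,\omega)$ is faithful.

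For a set of primes $P$ we put $\Lambda_P=\bZ[1/P]$ and $\mu_P=e^{2\pi i\Lambda_P}\cong\Lambda_P/\bZ$. As $\bT$ and $\mu_P$ are divisible, we have
\[
H^2(G,\mu_P)=\Hom(H_2(G),\mu_P)\subset\Hom(H_2(G),\bT)=H^2(G,\bT).
\]
In particular, $H^2(G,\bT)$ is a compact metrisable group. We call a C$^*$-algebra \emph{classifiable} if it is unital, simple, separable, nuclear, $\cZ$-stable and satisfies the UCT. We use classification in the following form.

\begin{theorem}[{\cite[Theorem A]{GA24}, \cite[Corollary C]{CGSTW}}]\label{thm:existence}
Let $N$ be a unital separable nuclear C$^*$-algebra satisfying the UCT and let $A$ be unital. Let $\varphi:K_0(N)\to K_0(A)$ be a homomorphism with $\varphi[1]=[1]$. There is a unital embedding $N\to A$ in each of the following cases.
\begin{enumerate}
\item $A$ is properly infinite.
\item $A$ is classifiable, and $N$ has a faithful trace $\tau$ such that $\tau'\circ\varphi=\tau$ on $K_0(N)$ for every trace $\tau'$ on $A$.
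\end{enumerate}
\end{theorem}

\subsection{Twisted equivariant K-homology}
For a proper $G$-CW complex $Z$ and a separable $G$-C$^*$-algebra $A$ put
\[
K^G_*(Z;A)=\varinjlim KK^G_*(C_0(Z'),A),
\]
where $Z'$ runs over the $G$-finite subcomplexes \cite{BCH94}. This is a $G$-homology theory in $Z$. For a finite subgroup $H$ one has
\[
K_*^G(G\times_HY;A)=K^H_*(Y;A),\qquad K^H_*(\pt;A)=K_*(A\rtimes H).
\]
The groups $K_*^H$ are modules over the representation ring $R(H)$, and induction and restriction satisfy Frobenius reciprocity.

We use two standard comparison principles (see \cite{DL98}). First, a transformation of $G$-homology theories is bijective on $Z$ if it is bijective on all orbits in $Z$. Second, suppose that a theory takes values in $\Lambda_P$-modules. Then it inverts every $G$-map which is a $\Lambda_P$-homology equivalence on all fixed point sets, by the equivariant Atiyah--Hirzebruch spectral sequence.

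For a family of subgroups $\cF$, let $E_\cF G$ be its classifying space. It has isotropy in $\cF$ and contractible $H$-fixed sets for $H\in\cF$. The trivial family gives $EG$, and the family of finite subgroups gives $\uE G$. For finite $H$, let $\cN^H(Z;A)$ be the reduced $K^H_*(\,\cdot\,;A)$-homology of the cofibre of $Z_+\to S^0$. It vanishes exactly when $K_*^H(Z;A)\to K^H_*(\pt;A)$ is bijective.

\begin{lemma}\label{lem:transitivity}
Let $\cF$ be a family of finite subgroups containing the isotropy groups of $Z$. If $\cN^H(Z;A)=0$ for all $H\in\cF$, then $K^G_*(Z;A)\to K_*^G(E_\cF G;A)$ is bijective.
\end{lemma}
\begin{proof}
The maps $K^G_*(Z\times Y;A)\to K_*^G(Y;A)$ form a transformation of homology theories in $Y$. It is bijective on $G/H$ for $H\in\cF$, and hence on $E_\cF G$. Finally, $Z\times E_\cF G\to Z$ is a $G$-homotopy equivalence.
\end{proof}

Let $\cK_\omega$ denote the compact operators on $\ell^2(G)$, with $G$ acting through conjugation by the $\overline\omega$-regular representation. For any $G$-algebra $D$ we have $(\cK_\omega\otimes D)\rtimes G\cong\cK\otimes(D\rtimes_\omega G)$, where crossed products are full.

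\begin{definition}
We put $K_0(G,\omega)=K_0^G(\uE G;\cK_\omega)$. For connected $Z$ and unital $D$, the \emph{class of a point} $\eps\in K_0^G(Z;\cK_\omega\otimes D)$ is the image of
\[
[1_D]\in K_0(D)=K^G_0(G;\cK_\omega\otimes D)
\]
under an orbit map $G\to Z$. We define $\eps\in K_0^G(Z;D)$ in the same way.
\end{definition}

This class is preserved by $G$-maps of spaces and by unital equivariant maps of $D$. The assembly map $K_0^G(\uE G;\cK_\omega\otimes D)\to K_0(D\rtimes_\omega G)$ sends it to $[1]$. The group $K_0^G(EG;\cK_\omega)$ is the K-homology of $BG$ twisted by a bundle of compact operators with Dixmier--Douady class $\pm\delta[\omega]$. We denote it by $K_0(BG,\delta\omega)$.

\section{Projective representations on properly infinite C$^*$-algebras}

We first replace $C^*(G,\omega)$ by a nuclear algebra with computable K-theory. An exact group acts amenably on a compact space \cite{OZ00}. By \cite[Section 3]{HI00} it then has an amenable affine action on a compact convex metrisable set $X$. Fix such an $X$, taking a point if $G$ is amenable, and put $N_\omega=C(X)\rtimes_\omega G$.

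\begin{lemma}\label{lem:model}
Let $G$ be exact. Then $N_\omega$ is unital, separable, nuclear and satisfies the UCT. There is an isomorphism $K_0(G,\omega)\cong K_0(N_\omega)$ sending $\eps$ to $[1]$.
\end{lemma}
\begin{proof}
As a twisted C$^*$-algebra of an amenable \'etale groupoid, $N_\omega$ is nuclear and satisfies the UCT \cite{TU99,BL17}. By convexity, $\bC\to C(X)$ is an $H$-homotopy equivalence for every finite subgroup $H$. Hence
\[
K_0(G,\omega)\cong K_0^G(\uE G;\cK_\omega\otimes C(X)).
\]
The assembly map from this group to $K_0(N_\omega)$ is bijective by Tu's theorem \cite{TU99}, see \cite[Section 3]{HI00}.
\end{proof}

\begin{theorem}\label{thm:general}
Let $G$ be exact and let $A$ be a unital properly infinite C$^*$-algebra. Then $[\omega]\in\Ob(G,A)$ if and only if some homomorphism $K_0(G,\omega)\to K_0(A)$ sends $\eps$ to $[1_A]$.
\end{theorem}
\begin{proof}
Given a unital map $C^*(G,\omega)\to A$, compose the induced map on $K_0$ with the assembly map. Conversely, Lemma \ref{lem:model} and Theorem \ref{thm:existence}(i) give a unital map $N_\omega\to A$. The images of the canonical unitaries form an $\omega$-representation.
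\end{proof}

To make this explicit we must construct homomorphisms on $K_0(G,\omega)$. We will do so by pairing with a twisted line bundle. Such a bundle need not exist over $\uE G$, so we need a way of passing to other spaces.

Fix $P$, and let $\cF_P$ be the family of finite subgroups whose order has no prime factor in $P$. Let $\Sigma$ be the set of all cosets $gC$, where $g\in G$ and $C$ is a subgroup of prime order $p\in P$. Define
\[
B=M_P\otimes\bigotimes_{(S,j)\in\Sigma\times\bN}\End(\ell^2(S)).
\]
Here $g\in G$ acts trivially on $M_P$, and carries the factor $(S,j)$ to the factor $(gS,j)$ by left translation $\ell^2(S)\to\ell^2(gS)$.

\begin{lemma}\label{lem:localisation}
Let $Z$ be a $G$-CW complex with isotropy in $\cF_P$, such that $Z^H$ has the $\Lambda_P$-homology of a point for all $H\in\cF_P$. Then for every separable $G$-algebra $A$, both maps
\[
K_*^G(Z;A\otimes M_P)\longrightarrow K^G_*(Z;A\otimes B)\longrightarrow K_*^G(\uE G;A\otimes B)
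\]
are bijective.
\end{lemma}
\begin{proof}
All the groups below are $\Lambda_P$-modules, because of the factor $M_P$. Let $H$ be a finite subgroup. For a finite $H$-invariant set $O\subset\Sigma\times\bN$, let
\[
V_O=\bigotimes_{(S,j)\in O}\ell^2(S)=\ell^2\Big(\prod_{(S,j)\in O}S\Big).
\]
This is a permutation representation of $H$. As an $H$-algebra, $B$ is the inductive limit of the algebras $M_P\otimes\End(V_O)$. By Morita invariance,
\begin{equation}\label{eq:limit}
K_*((A\otimes B)\rtimes H)=\varinjlim_O K_*((A\otimes M_P)\rtimes H),
\end{equation}
where the map for $O\subset O'$ is multiplication by $[V_{O'\setminus O}]\in R(H)$.

Suppose that $H\in\cF_P$. The stabiliser of $gC$ is $gCg^{-1}$, so $H$ acts freely on $\Sigma\times\bN$. If $O$ is a single orbit, consisting of cosets of size $p$, the character of $V_O$ is $h\mapsto p^{|H|/\mathrm{ord}(h)}$. So $[V_O]$ is a root of an integer polynomial whose constant term is, up to sign, a power of $p$. It is therefore invertible in $R(H)\otimes\Lambda_P$. By \eqref{eq:limit} the first map in the statement is bijective on $G/H$, and hence on $Z$.

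Now let $H$ be any finite subgroup. Let $e_H$ be the characteristic function of the elements of $H$ whose order has no prime factor in $P$. We claim that
\begin{equation}\label{eq:brauer}
e_H\in\sum_{L\le H,\ L\in\cF_P}\Ind_L^H\big(R(L)\otimes\Lambda_P\big).
\end{equation}
By Brauer's induction theorem, $1=\sum_i\Ind_{L_i}^Hy_i$ with $L_i$ nilpotent and $y_i\in R(L_i)$. Write $L_i=L_i'\times L_i''$ with $L_i'\in\cF_P$ and $|L_i''|$ invertible in $\Lambda_P$. Then $e_{L_i}=|L_i''|^{-1}\Ind_{L_i'}^{L_i}1$. Hence $e_H=\sum_i|L_i''|^{-1}\Ind_{L_i'}^H(y_i|_{L_i'})$, as claimed.

For $j\in\bN$, let $O_j$ be the union of the $H$-orbits of the pairs $(C,j)$, where $C\le H$ has prime order in $P$. If $e_H(h)=0$, then a power of $h$ generates such a $C$ and acts freely on the coordinate $(C,j)$. So $h$ has no fixed point in $\prod_{(S,j)\in O_j}S$. This shows that $(1-e_H)[V_{O_j}]=0$. Any finite $O$ is disjoint from $O_j$ for large $j$, so $1-e_H$ annihilates \eqref{eq:limit}. The same holds for the subgroups of $H$. Thus the homology theory $(1-e_H)K_*^H(\,\cdot\,;A\otimes B)$ vanishes on all orbits, and so it is zero. In particular, $e_H$ acts as the identity on $\cN^H(Z;A\otimes B)$.

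For $L\in\cF_P$ we have $\cN^L(Z;A\otimes B)=0$, by the hypothesis on fixed sets and the second comparison principle. By \eqref{eq:brauer} and Frobenius reciprocity, $e_H$ acts as zero on $\cN^H(Z;A\otimes B)$. So this group vanishes for every finite $H$, and Lemma \ref{lem:transitivity} finishes the proof.
\end{proof}

Consider the exact sequence
\begin{equation}\label{eq:coefficients}
0\to\Lambda_P\to\bR\times\mu_P\to\bT\to0
\end{equation}
with maps $x\mapsto(x,e^{-2\pi ix})$ and $(t,z)\mapsto e^{2\pi it}z$. It receives a map from $0\to\bZ\to\bR\to\bT\to0$. Hence $\delta[\omega]$ vanishes in $H^3(G,\Lambda_P)$ exactly when $[\omega]$ lifts to $H^2(G,\bR\times\mu_P)$.

\begin{proposition}\label{prop:functional}
Let $G$ be any countable group. If $\delta[\omega]$ vanishes in $H^3(G,\Lambda_P)$, then some homomorphism $K_0(G,\omega)\to\Lambda_P$ sends $\eps$ to $1$.
\end{proposition}
\begin{proof}
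We may assume that $\omega=e^{2\pi ic}\omega'$ with $c\in Z^2(G,\bR)$ and $\omega'\in Z^2(G,\mu_P)$. Let $\Gamma$ be the central extension of $G$ by $\mu_P$ defined by $\omega'$. It has a section $s$ with $s(g)s(h)=\omega'(g,h)s(gh)$. Let $\widetilde Z$ be the classifying space of $\Gamma$ for its family $\cF_P$. The group $\mu_P$ acts freely on $\widetilde Z$, and $Z=\widetilde Z/\mu_P$ is a $G$-CW complex with isotropy in $\cF_P$.

Let $H\le G$ belong to $\cF_P$. Multiplication by $|H|$ is bijective on $\mu_P$, so $H$ has a unique lift $H'\le\Gamma$. It follows that $Z^H=\widetilde Z^{H'}/\mu_P$, which is a model for $B\mu_P$. Since $\mu_P$ is an increasing union of finite groups of order invertible in $\Lambda_P$, this space has the $\Lambda_P$-homology of a point. So Lemma \ref{lem:localisation} applies to $Z$.

Let $L$ be the line bundle over $Z$ obtained from $\widetilde Z\times\bC$ by identifying $(zx,v)$ with $(x,zv)$ for $z\in\mu_P$. The maps $w'_g[x,v]=[s(g)x,v]$ satisfy $w'_gw'_h=\omega'(g,h)w'_{gh}$. The full simplex on $G$ is a model for $\uE G$. Hence there is a $G$-map $y\mapsto\nu_y$ from $Z$ to the finitely supported probability measures on $G$. Put $f(g,y)=\sum_k\nu_y(k)c(g,k)$. Then
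\begin{align*}
f(g,hy)+f(h,y)-f(gh,y)&=\sum_k\nu_y(k)\big(c(g,hk)+c(h,k)-c(gh,k)\big)\\
&=c(g,h).
\end{align*}
So the unitaries $w_g=e^{2\pi if(g,y)}w_g':L_y\to L_{gy}$ satisfy $w_gw_h=\omega(g,h)w_{gh}$.

Tensoring $\overline L$ with the $\omega$-regular representation gives a genuine $G$-Hilbert bundle. For each $G$-finite $Z'\subset Z$, its sections form an equivariant Morita equivalence between $C_0(Z')\otimes\cK_{\overline\omega}$ and $C_0(Z')$. Also, $\cK_\omega\otimes\cK_{\overline\omega}$ is equivariantly Morita equivalent to $\bC$. Therefore
\begin{align*}
KK^G(C_0(Z'),\cK_\omega\otimes M_P)&\cong KK^G(C_0(Z')\otimes\cK_{\overline\omega},M_P)\\
&\cong KK^G(C_0(Z'),M_P).
\end{align*}
These isomorphisms are natural for $G$-spaces over $Z$, and on the free orbit they are the identity of $K_0(M_P)$. So they preserve $\eps$. The required homomorphism is the composite
\begin{align*}
K_0(G,\omega)&\to K_0^G(\uE G;\cK_\omega\otimes B)\cong K_0^G(Z;\cK_\omega\otimes M_P)\cong K_0^G(Z;M_P)\\
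&\to K_0(C^*(G)\otimes M_P)\to K_0(M_P)=\Lambda_P.
\end{align*}
Its last two arrows are the assembly map and the map induced by the trivial representation.
\end{proof}

\begin{theorem}\label{thm:ssa}
Let $G$ be exact and let $P$ be any set of primes. Then $\Ob(G,\cO_\infty\otimes M_P)$ is the kernel of $H^2(G,\bT)\to H^3(G,\Lambda_P)$.
\end{theorem}
\begin{proof}
The kernel is contained in $\Ob(G,\cO_\infty\otimes M_P)$ by Proposition \ref{prop:functional} and Theorem \ref{thm:general}.

For the converse we use the invariant of \cite[Definition 2.10 and Remark 2.11]{GP25}. The unitary group of $\cO_\infty\otimes M_P$ is connected with fundamental group $\Lambda_P$. The preimage of $\bT$ in its universal cover is the central subgroup $(\Lambda_P\times\bR)/\bZ(1,-1)$, which maps to $\bT$ by $(x,t)\mapsto e^{2\pi it}$. Lifting an $\omega$-representation to the universal cover lifts $\omega$ to a cocycle with values in this subgroup. The isomorphism $(x,t)\mapsto(x+t,e^{-2\pi ix})$ identifies this cover of $\bT$ with \eqref{eq:coefficients}. So $\delta[\omega]$ vanishes in $H^3(G,\Lambda_P)$.
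\end{proof}

We now turn to the Cuntz algebras $\cO_{n+1}$ with $n$ finite. Recall that $\bZ_n$ is injective as a module over itself. So an element $x$ of an abelian group $K$ is sent to $1$ by some homomorphism $K\to\bZ_n$ exactly when $x$ has order $n$ in $K/nK$.

\begin{theorem}\label{thm:cuntz}
Let $G$ be exact and $1\le n<\infty$. Then $[\omega]\in\Ob(G,\cO_{n+1})$ if and only if $\eps$ has order $n$ in $K_0(BG,\delta\omega)\otimes\bZ_n$.
\end{theorem}
\begin{proof}
We have $(K_0(\cO_{n+1}),[1])=(\bZ_n,1)$. Necessity follows from Theorem \ref{thm:general}, because $K_0(BG,\delta\omega)\to K_0(G,\omega)$ preserves $\eps$. For sufficiency we must construct a homomorphism $K_0(G,\omega)\to\bZ_n$ sending $\eps$ to $1$. By the Chinese remainder theorem we may assume that $n=p^k$.

Let $P$ consist of the primes other than $p$, so that $\cF_P$ is the family of finite $p$-subgroups. Put $A=\cK_\omega\otimes\cO_{n+1}$. As $KK(\cO_{n+1},\cO_{n+1})=\bZ_n$, all groups with coefficients in $A$ are $\bZ_n$-modules.

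We claim that $\cN^H(EG;A)=0$ for every finite $p$-subgroup $H$. This is clear if $H$ is trivial. Otherwise choose a character $\chi$ of $H$ of order $p$, and assume the claim for $\ker\chi$. The unit circle $S(\chi)$ has only cells of type $H/\ker\chi$. Smash the cofibre sequence $S(\chi)_+\to S^0\to S^\chi$ with the cofibre of $EG_+\to S^0$. The first term has zero homology by assumption. By equivariant Bott periodicity, the Euler class $1-\chi$ therefore acts invertibly on $\cN^H(EG;A)$. It also acts nilpotently, since $(1-\chi)^p\in pR(H)$. This proves the claim.

The inclusion $\cO_{n+1}\to\cO_{n+1}\otimes M_P$ is a $KK$-equivalence. So Lemma \ref{lem:localisation}, the claim and Lemma \ref{lem:transitivity} give maps preserving $\eps$,
\[
K_0(G,\omega)\to K_0^G(\uE G;A\otimes B)\cong K_0^G(E_{\cF_P}G;A)\cong K_0^G(EG;A).
\]
In $KK$, the algebra $\cO_{n+1}$ is the cone of multiplication by $n$ on $\bC$. The Bockstein sequence thus embeds $K_0(BG,\delta\omega)\otimes\bZ_n$ into $K_0^G(EG;A)$. So $\eps$ has order $n$ in this $\bZ_n$-module, and some homomorphism to $\bZ_n$ sends it to $1$.
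\end{proof}

\begin{corollary}\label{cor:cuntz}
Let $G$ be exact and $1\le n<\infty$. Then $\Ob(G,\cO_{n+1})$ is closed in $H^2(G,\bT)$, and
\[
\bigcap_{k\ge1}n^kH^2(G,\bT)\subset\Ob(G,\cO_{n+1})\subset nH^2(G,\bT).
\]
\begin{enumerate}
\item If $G$ is finite, the first inclusion is an equality. That is, a class arises on $\cO_{n+1}$ if and only if its order is coprime to $n$.
\item If $BG$ has a model of dimension at most $4$, the second inclusion is an equality.
\end{enumerate}
\end{corollary}
\begin{proof}
The second inclusion is the necessity part of \cite[Theorem 2.12]{GP25}. It follows from the lifting argument in Theorem \ref{thm:ssa}, since the preimage of $\bT$ in the universal cover of $\cU(\cO_{n+1})$ is $\bR/n\bZ$.

Suppose that $[\omega_i]\to[\omega]$, where each $[\omega_i]$ arises on $\cO_{n+1}$ and $[\omega]$ does not. By compactness of $Z^2(G,\bT)$ we may assume that $\omega_i\to\omega$ pointwise. By Lemma \ref{lem:model} and Theorem \ref{thm:general}, $m[1]\in nK_0(N_\omega)$ for some $0<m<n$. Put $\Omega_j=\{\omega_i:i\ge j\}\cup\{\omega\}$. Let $N_j$ be the crossed product of $C(X\times\Omega_j)$ by $G$, twisted by the tautological $C(\Omega_j)$-valued cocycle. Then $N_\omega=\varinjlim N_j$, so $m[1]\in nK_0(N_j)$ for some $j$. This relation passes to the quotient $N_{\omega_j}$, a contradiction. Hence $\Ob(G,\cO_{n+1})$ is closed.

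Let $P$ be the set of primes not dividing $n$. Proposition \ref{prop:functional} and the ring map $\Lambda_P\to\bZ_n$ show that $\Hom(H_2(G),\mu_P)\subset\Ob(G,\cO_{n+1})$. As $\mu_P$ is divisible, the common kernel of these homomorphisms consists of the elements of $H_2(G)$ killed by a power of $n$. By Pontryagin duality, the closure of $\Hom(H_2(G),\mu_P)$ is $\bigcap_kn^kH^2(G,\bT)$. This gives the first inclusion.

(i) Let $r$ be the order of $[\omega]$. Taking determinants shows that $r$ divides the dimension of every finite dimensional $\omega$-representation. So $[1]$ is divisible by $r$ in $K_0(C^*(G,\omega))$. If $[\omega]$ arises on $\cO_{n+1}$, then $1\in r\bZ_n$, that is, $\gcd(r,n)=1$. Such a class lies in $n^kH^2(G,\bT)$ for all $k$.

(ii) If $[\omega]\in nH^2(G,\bT)$, then $\delta[\omega]=nx$ for some $x\in H^3(BG,\bZ)$. The map $S^3\to K(\bZ,3)$ is $4$-connected, so $x$ is pulled back from the generator along a map $BG\to S^3$. This induces a homomorphism from $K_0(BG,\delta\omega)$ to the K-homology of $S^3$ twisted by $\pm n$. By the Mayer--Vietoris sequence for the two hemispheres, the latter group is $\bZ_n$, generated by the class of a point (cf.\ \cite{RO89}). Now apply Theorem \ref{thm:cuntz}.
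\end{proof}

\begin{remark}\label{rmk:correction}
For $G=\bZ_4\times\bZ_4$ we have $H^2(G,\bT)=\bZ_4$. The class of order $2$ lies in $2H^2(G,\bT)$, but by (i) it does not arise on $\cO_3$. This contradicts the sufficiency part of \cite[Theorem 2.12]{GP25}. The proof there concludes that $\gcd(r,n)=1$ because $r$ divides $|G|/\gcd(|G|,n)$, which does not follow.

On the other hand, take the solvable group $G=BS(1,n^2+1)\times\bZ$ with $n\ge2$. It has a $3$-dimensional classifying space and $H^2(G,\bT)=\bT\oplus\bZ_{n^2}$. By (ii), $\Ob(G,\cO_{n+1})=\bT\oplus n\bZ_{n^2}$. So neither inclusion in Corollary \ref{cor:cuntz} is an equality in general.
\end{remark}

\section{Projective representations on stably finite C$^*$-algebras}

We begin with a version of the determinant obstruction of \cite{GP25} that uses all traces at once. For a unital C$^*$-algebra $A$, let $\Theta(A)$ be the group of $\theta\in\bR$ for which some $x\in K_0(A)$ satisfies $\tau(x)=\theta$ for every trace $\tau$ on $A$. Thus $\Theta(\cZ)=\bZ$ and $\Theta(M_P)=\Lambda_P$.

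\begin{proposition}\label{prop:theta}
For every $G$ and every unital $A$ one has
\[
\Ob(G,A)\subset\Hom(H_2(G),e^{2\pi i\Theta(A)}).
\]
Equality holds if $G=\bZ^2$ and $A$ is classifiable. Hence all projective representations of countable groups on a classifiable $A$ lift if and only if $\Theta(A)=\bZ$.
\end{proposition}
\begin{proof}
The inclusion is trivial if $A$ has no trace, so assume that it has one. Let $u$ be an $\omega$-representation. By Hopf's formula, each value $e^{2\pi i\theta}$ of $[\omega]$ on $H_2(G)$ is a product of commutators of the unitaries $u_g$. For unitaries $v,w$ we have
\[
[v,w]\oplus1\oplus1=[v\oplus v^*\oplus1,\ w\oplus1\oplus w^*],
\]
and both entries on the right are homotopic to the identity. So the de la Harpe--Skandalis determinant \cite{HS84} of $e^{2\pi i\theta}\oplus1\oplus1$ vanishes. This determinant is the class of the constant function $\theta$ in $\Aff T(A)$ modulo the image of $K_0(A)$. Hence $\theta\in\Theta(A)$.

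For equality we argue as in \cite[Remark 2.8]{GP25}. The rotation algebra $A_\theta$ has $K_0(A_\theta)=\bZ[1]\oplus\bZ b$, and its canonical trace takes the value $\theta$ on $b$ \cite{ELL84}. If $x\in K_0(A)$ witnesses $\theta\in\Theta(A)$, apply Theorem \ref{thm:existence} to the map $[1]\mapsto[1]$, $b\mapsto x$.
\end{proof}

For the rest of the section, $P$ is non-empty. Call a trace on a C$^*$-algebra \emph{$P$-integral} if its range on $K_0$ lies in $\Lambda_P$. For amenable $G$, Lemma \ref{lem:model} shows that $C^*(G,\omega)$ is nuclear and satisfies the UCT. By Theorem \ref{thm:existence}(ii), it embeds unitally into $M_P$ as soon as it has a faithful $P$-integral trace.

A trace coming from an $\omega$-representation need not be faithful, and the corresponding quotient is not known to satisfy the UCT. The next two lemmas get around this.

\begin{lemma}\label{lem:product}
Let $G$ be amenable, and let $\tau_1,\tau_2$ be $P$-integral traces on $C^*(G,\omega_1)$ and $C^*(G,\omega_2)$. Then $u_g\mapsto\tau_1(u_g)\tau_2(u_g)$ defines a $P$-integral trace on $C^*(G,\omega_1\omega_2)$.
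\end{lemma}
\begin{proof}
Put $D_i=C^*(G,\omega_i)$. The trace in question is the pullback of $\tau_1\otimes\tau_2$ under $u_g\mapsto u_g\otimes u_g$. So it suffices to show that $\tau_1\otimes\tau_2$ is $P$-integral. By the UCT, there are classes in $KK(D_i,M_P)$ that induce $\tau_i$ on $K_0$. Their exterior product induces a map
\[
\varphi:K_0(D_1\otimes D_2)\to K_0(M_P\otimes M_P)=\Lambda_P.
\]
This map agrees with $\tau_1\otimes\tau_2$ on products of $K_0$-classes. It vanishes on products of $K_1$-classes, since $K_1(M_P)=0$. So does $\tau_1\otimes\tau_2$: such a product is the image of the Bott class under a map from $C(\bT^2)$ to a matrix algebra over $D_1\otimes D_2$, and the Bott class has rank zero. By the K\"unneth theorem, the products generate $K_0(D_1\otimes D_2)$ up to a torsion quotient. Hence $\varphi=\tau_1\otimes\tau_2$ on $K_0$.
\end{proof}

\begin{lemma}\label{lem:faithful}
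Let $G$ be amenable. Suppose that $C^*(G,\omega)$ has a $P$-integral trace $\tau$ with $|\tau(u_g)|<1$ for all $g\ne1$. Then it has a faithful $P$-integral trace.
\end{lemma}
\begin{proof}
The complex conjugate of $\tau$ is a $P$-integral trace on $C^*(G,\overline\omega)$. By Lemma \ref{lem:product}, the formula $\tau_k(u_g)=\tau(u_g)|\tau(u_g)|^{2k}$ defines $P$-integral traces on $C^*(G,\omega)$ for $k\ge0$. They converge weak$^*$ to the canonical trace, which is faithful. So any convex combination $\sum_kt_k\tau_k$ with all $t_k>0$ is faithful. We construct one that is $P$-integral.

Enumerate $K_0(C^*(G,\omega))$ as $x_0=[1],x_1,x_2,\dots$ and put
\[
v_k^m=(\tau_k(x_0),\dots,\tau_k(x_m))\in\Lambda_P^{m+1}.
\]
As $\Lambda_P$ is Noetherian, there are $0=n_0<n_1<\cdots$ such that every $v_k^m$ lies in the $\Lambda_P$-span of $v_0^m,\dots,v^m_{n_m}$. We define sequences $t^m=(t^m_k)_{k\geq0}$ in $\Lambda_P$, which are strictly positive for $k\le n_m$ and zero afterwards. Start with $t^0_0=1$. Given $t^m$, write
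\[
\sum_{n_m<k\le n_{m+1}}v_k^m=\sum_{k\le n_m}c_kv_k^m,\qquad c_k\in\Lambda_P.
\]
Put $t_k^{m+1}=t_k^m-\eta c_k$ for $k\le n_m$, and $t_k^{m+1}=\eta$ for $n_m<k\le n_{m+1}$. Since $\Lambda_P$ is dense in $\bR$, we can choose $0<\eta\in\Lambda_P$ so small that
\[
\|t^{m+1}-t^m\|_1\le2^{-m}\quad\text{and}\quad t^{m+1}_k\ge(1-2^{-m-1})t_k^m\ \text{ for all }k.
\]
The $t^m$ then converge in $\ell^1$ to a strictly positive sequence $t$. By construction, $\sum_kt_k^m\tau_k(x_j)$ is independent of $m$ for $m\ge j$. As $\tau_k(x_j)$ is bounded in $k$, we get
\[
\sum_kt_k\tau_k(x_j)=\sum_kt_k^j\tau_k(x_j)\in\Lambda_P.
\]
The case $j=0$ gives $\sum_kt_k=1$.
\end{proof}

To compute the range of the canonical trace we use L\"uck's theorem \cite{LU02} in its von Neumann algebraic form. It says that, after inverting the orders of the finite subgroups of a group $\Gamma$, the image of
\[
K_0^\Gamma(\uE\Gamma;\bC)\to K_0(C^*_r(\Gamma))\to K_0(L(\Gamma))
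\]
is generated by classes induced from finite subgroups. For amenable $\Gamma$, the first arrow is bijective by \cite{HK01}.

\begin{lemma}\label{lem:canonical}
Let $G$ be amenable with no element of prime order outside $P$, and let $\omega\in Z^2(G,\mu_P)$. Then the canonical trace of $C^*(G,\omega)$ is $P$-integral.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the central extension of $G$ by $\mu_P$ defined by $\omega$. It is amenable, and the orders of its finite subgroups are invertible in $\Lambda_P$. Each character $t$ of $\mu_P$ gives a quotient map $C^*(\Gamma)\to C^*(G,t\circ\omega)$. Let $\tau_t$ be the pullback of the canonical trace, and let $\iota:\mu_P\to\bT$ be the inclusion character.

Write $\mu_P$ as an increasing union of finite groups $F_j$, and put $q_j=|F_j|^{-1}\sum_{z\in F_j}\overline zu_z$. These are decreasing central projections, and $C^*(G,\omega)=\varinjlim q_jC^*(\Gamma)$. So $K_0(C^*(\Gamma))\to K_0(C^*(G,\omega))$ is surjective. It remains to show that $\tau_\iota(x)\in\Lambda_P$ for all $x\in K_0(C^*(\Gamma))$.

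By L\"uck's theorem, there are an integer $m$ invertible in $\Lambda_P$ and a class $y\in K_0(C^*(\Gamma))$, which is a sum of classes induced from finite subgroups, such that $mx=y$ in $K_0(L(\Gamma))$. For $z\in\mu_P$ and $a\in C^*(\Gamma)$ we have
\[
\int_{\widehat{\mu_P}}\overline{t(z)}\,\tau_t(a)\,dt=\tau_\Gamma(u_z^*a),
\]
where $\tau_\Gamma$ is the canonical trace. As $z$ is central, the right hand side extends to a tracial functional on $L(\Gamma)$. So the continuous function $t\mapsto\tau_t(mx-y)$ has zero Fourier coefficients, and $m\tau_\iota(x)=\tau_\iota(y)$.

Let $C\le\Gamma$ be finite with image $\overline C$ in $G$. On $\bC[C]$, the trace $\tau_\iota$ is the normalised trace of a representation of dimension $|\overline C|$, namely the twisted regular representation of $\overline C$. Hence $\tau_\iota(y)\in\Lambda_P$, and so $\tau_\iota(x)\in\Lambda_P$.
\end{proof}

\begin{theorem}\label{thm:UHF}
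Let $G$ be amenable and $P\ne\emptyset$. For $[\omega]\in H^2(G,\bT)$ the following are equivalent.
\begin{enumerate}
\item $[\omega]\in\Ob(G,M_P)$.
\item $[\omega]$ is inflated from a cocycle $\sigma$ on a quotient $Q$ of $G$ such that $C^*(Q,\sigma)$ has a $P$-integral trace $\tau$ with $|\tau(u_q)|<1$ for $q\neq1$.
\item $[\omega]$ is inflated from a cocycle $\sigma$ on a quotient $Q$ of $G$ such that $C^*(Q,\sigma)$ embeds unitally into $M_P$.
\end{enumerate}
If $G$ has no element of prime order outside $P$, then $\Ob(G,M_P)=H^2(G,\mu_P)$.
\end{theorem}
\begin{proof}
Given an $\omega$-representation on $M_P$, let $Q$ be the image of $G$ in $P\cU(M_P)$. Choosing lifts gives a $\sigma$-representation of $Q$, where $\sigma$ inflates to $[\omega]$. The pullback $\tau$ of the trace of $M_P$ is $P$-integral. The trace of $M_P$ is faithful, so it has modulus less than $1$ on non-scalar unitaries. This proves (i)$\Rightarrow$(ii). Lemma \ref{lem:faithful} and Theorem \ref{thm:existence}(ii) give (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is clear. The last statement follows from Proposition \ref{prop:theta} and Lemma \ref{lem:canonical}.
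\end{proof}

\section{Cocycles on wreath products that do not arise}

Let $H$ be a countably infinite group. Take either $W=\bZ_p^2$ and $\theta=1/p$ for a prime $p$, or $W=\bZ^2$ and $\theta$ irrational. Put $\beta((a,b),(c,d))=e^{2\pi i\theta bc}$. On the wreath product $G=W\wr H=\big(\bigoplus_HW\big)\rtimes H$ define
\[
\omega_H((v,g),(w,h))=\prod_{k\in H}\beta\big(v_k,(g\cdot w)_k\big).
\]
In the first case $[\omega_H]$ has order $p$. In the second it lifts to $H^2(G,\bR)$.

The algebra $C=C^*(W,\beta)$ is the $p\times p$ matrix algebra or the irrational rotation algebra. In both cases it is simple and nuclear, has a unique trace, and contains a projection $f$ of trace $t\in(0,1)$. An $\omega_H$-representation on $A$ amounts to a unital embedding $C^{\otimes H}\subset A$ and a unitary representation $\lambda$ of $H$ implementing the Bernoulli shift. The following lemma is an instance of the usual argument for outer actions (cf.\ \cite{AS94}).

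\begin{lemma}\label{lem:bernoulli}
In this situation, $C_r^*(H)$ is a quotient of the C$^*$-algebra generated by $\lambda(H)$. Every trace on $A$ vanishes on $\lambda_g$ for $g\ne1$.
\end{lemma}
\begin{proof}
Write $f_k$ for the copy of $f$ at $k\in H$. Let $F\subset H\setminus\{1\}$ be finite. As $H$ is infinite, we can choose $k_g$ for $g\in F$ so that all the elements $k_g$ and $gk_g$ are distinct. The projection $e=\prod_{g\in F}f_{k_g}(1-f_{gk_g})$ is non-zero, and $e\lambda_ge=0$ for $g\in F$. So any state with value $1$ on $e$ vanishes on these $\lambda_g$. A weak$^*$ cluster point of such states, as $F$ increases, vanishes on all $\lambda_g$ with $g\neq1$. Its GNS representation on $C^*(\lambda(H))$ is the regular representation of $H$.

Now let $\tau$ be a trace and $g\ne1$. Choose $k_1,\dots,k_m$ so that all the $k_i$ and $gk_i$ are distinct. Let $e$ run over the minimal projections of the unital algebra generated by the $f_{k_i}$ and $f_{gk_i}$. Then $\tau(\lambda_g)=\sum_e\tau(e\lambda_ge)$. A term vanishes unless, for each $i$, the projection $e$ makes the same choice between $f$ and $1-f$ at $k_i$ and at $gk_i$. Since $\tau$ restricts to the product trace on $C^{\otimes H}$, we get $|\tau(\lambda_g)|\le(t^2+(1-t)^2)^m$. Let $m\to\infty$.
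\end{proof}

\begin{theorem}\label{thm:wreath}
Let $G$ and $\omega_H$ be as above.
\begin{enumerate}
\item $[\omega_H]$ arises on some non-zero unital exact C$^*$-algebra if and only if $H$ is exact.
\item $[\omega_H]$ arises on $\cR$ if and only if $H$ is amenable.
\item Let $W=\bZ_p^2$ with $p\in P$. Then $[\omega_H]$ arises on $M_P$ if and only if $H$ is amenable and has no element of prime order outside $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Exactness passes to subalgebras and quotients \cite{BO08}, so necessity follows from Lemma \ref{lem:bernoulli}. If $H$ is exact, then so is $G$, and $[\omega_H]$ arises on $\cO_2$ by Theorem \ref{thm:general}.

(ii) By Lemma \ref{lem:bernoulli}, an $\omega_H$-representation on $\cR$ gives a trace preserving embedding $L(H)\subset\cR$. So $L(H)$ is injective and $H$ is amenable. Conversely, if $H$ is amenable, the twisted von Neumann algebra of $G$ is injective and embeds into $\cR$ \cite{CO76}.

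(iii) Sufficiency follows from Theorem \ref{thm:UHF}. Conversely, $H$ is amenable by (ii). If $h\in H$ has prime order $q$, the projection $q^{-1}\sum_{j=0}^{q-1}\lambda_h^j\in M_P$ has trace $1/q$ by Lemma \ref{lem:bernoulli}. Hence $q\in P$.
\end{proof}

\begin{remark}
Take $H$ non-exact \cite{OS20} and $W=\bZ^2$. Then $[\omega_H]$ lifts to real cohomology, so by Proposition \ref{prop:functional} it satisfies the K-theoretic condition of Theorem \ref{thm:general} for every $A$. Yet it arises on no Kirchberg algebra, not even on $\cO_2$.

Next take $W=\bZ_2^2$. For $H=\bZ\times\bZ_3$ we get a finitely generated metabelian group with a class of order $2$ that does not arise on $M_{2^\infty}$. So the criterion of \cite[Theorem 2.7]{GP25} for finite groups does not extend to all amenable groups. For $H$ free of rank $2$, we get a class of order $2$ that arises neither on $M_{2^\infty}$ nor on $\cR$, although all torsion in $G$ has order $2$.
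\end{remark}

\end{document}
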